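# On the Semantics of Full Intensional PCF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intensional PCF (iPCF) is a modal λ-calculus, due to Kavvos, in which Löb's rule gives programs access to their own code. Kavvos interpreted a fragment of it in the P-category $\mathfrak{Asm}(K_1)$ of assemblies on Kleene's first algebra. The fragment has no open abstractions under boxes, no open fixed points, no intensional operations, and fixed points at only a few types.

We first show that the first two restrictions can be dropped in every model of the fragment. We then determine exactly which types have intensional fixed points in $\mathfrak{Asm}(K_1)$, and prove that these fixed points can be chosen naturally. Finally, after two changes to the interpretation of types, both of which we show to be necessary, we interpret the whole of iPCF in $\mathfrak{Asm}(K_1)$, with all computable intensional operations. This semantics is sound and computationally adequate, and its intensional equality is α-equivalence. For an extension of iPCF by parallel and coding constants it is also universal and fully abstract.

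## 1 Introduction

### 1.1 Intensional Recursion

Kleene's Second Recursion Theorem allows a program to be defined in terms of its own index. Kavvos (2017) gave this principle a type. If $\Box A$ is the type of code for values of type $A$, the theorem becomes Löb's rule, which passes from $\Box A\to A$ to $A$. His language iPCF adds this rule, together with operations that inspect closed code, to the modal λ-calculus of Davies and Pfenning (2001).

The intended model was $\mathfrak{Asm}(K_1)$, with an *exposure* $\Box$ that turns realizers into elements. The final theorem of the thesis shows that it is a model of a smaller language, iPCF v2.0, in which

- **(R1)** an abstraction under a box has no free variables;
- **(R2)** a fixed point has no free variables;
- **(R3)** fixed points are taken only at types $\Box A_1\to\dots\to\Box A_n\to G$, with $G$ ground;
- **(R4)** there are no intensional operations.

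Kavvos shows that (R2) can be lifted in *natural* models, and (R1) in *weakly extensional* ones. He leaves open whether $\mathfrak{Asm}(K_1)$ is either, and whether it has intensional fixed points at all types. He also asks for an adequacy theorem (Kavvos 2017, §§8.4, 9.2.3).

### 1.2 Objectives

We address the following question.

> **Can the whole of iPCF be interpreted in $\mathfrak{Asm}(K_1)$?**

The answer has four parts.

1. Restrictions (R1) and (R2) can be lifted in every model of iPCF v2.0, with no further hypothesis (Theorem 1).
2. $\mathfrak{Asm}(K_1)$ is natural (Theorem 2), but no choice of exponentials makes it weakly extensional (Proposition 1).
3. Under Kavvos's interpretation of types, Löb's rule can be interpreted exactly at the types of an explicit grammar (Theorem 3 and Corollary 2). These include all PCF types, but not $\Box\mathsf{Nat}$ or $(\Box\mathsf{Nat}\to\Box\mathsf{Nat})\to\mathsf{Nat}$.
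4. All four restrictions disappear if a computation of code may diverge, and function spaces are presented so that every number is a realizer (Theorem 4). Neither change can be omitted (Proposition 2). The P-category and the exposure stay the same.

### 1.3 A Road Map

We fix notation in §2. In §3 we prove the general soundness theorem. In §4 we construct natural fixed points, and in §5 we show by diagonal arguments that they exist at no further types. The model of the full language occupies §6. We compare it with other work in §7.

## 2 Setting the Scene

### 2.1 The language

Types are given by $A,B::=G\mid A\to B\mid\Box A$, where $G::=\mathsf{Nat}\mid\mathsf{Bool}$. A judgement $\Delta;\Gamma\vdash M:A$ has *modal* variables in $\Delta$ and *ordinary* variables in $\Gamma$. Both kinds may be used as terms, and λ binds ordinary variables. Besides application and the arithmetic and conditional constants of PCF, we have

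$$\frac{\Delta;\cdot\vdash M:A}{\Delta;\Gamma\vdash\mathsf{box}\,M:\Box A}\qquad
\frac{\Delta;\Gamma\vdash M:\Box A\quad\Delta,u{:}A;\Gamma\vdash N:B}{\Delta;\Gamma\vdash\mathsf{let\ box}\ u\Leftarrow M\ \mathsf{in}\ N:B}\qquad
\frac{\Delta;z{:}\Box A\vdash M:A}{\Delta;\Gamma\vdash\mathsf{fix}\ z\ \mathsf{in}\ M:A}$$

All binders carry types, and $\equiv$ denotes α-equivalence. Reduction consists of β, the rules for the PCF constants, and

$$\mathsf{let\ box}\ u\Leftarrow\mathsf{box}\,M\ \mathsf{in}\ N\longrightarrow N[M/u],\qquad
\mathsf{fix}\ z\ \mathsf{in}\ M\longrightarrow M[\mathsf{box}(\mathsf{fix}\ z\ \mathsf{in}\ M)/z].$$

It may take place anywhere except under $\mathsf{box}$ or $\mathsf{fix}$, and it generates the equational theory.

An *intensional operation* is a constant $\tilde f:\Box A\to\Box B$, where $f$ is a partial function from closed terms of type $A$ to closed terms of type $B$. It reduces by $\tilde f(\mathsf{box}\,M)\longrightarrow\mathsf{box}\,f(M)$ when $M$ is closed and $f(M)$ is defined. We fix a decidable, computably typed set of such constants for which $f(M)$ is computable from $\tilde f$ and $M$. By indexing the constants by programs, one may include every partial computable operation.

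For a set $\mathcal T$ of types, $\mathrm{iPCF}[\mathcal T]$ is the language with no intensional operations and with $\mathsf{fix}$ only at types in $\mathcal T$. It is subject to neither (R1) nor (R2).

### 2.2 Exposures

In a P-category the categorical laws hold up to an *extensional equality* $\sim$. An exposure $Q$ preserves identities and composites, and reflects $\sim$ but need not preserve it. *Intensional equality* is defined by: $f\approx g$ just if $Qf\sim Qg$.

By a *model* we mean a cartesian closed P-category with a product-preserving idempotent comonadic exposure $(Q,\epsilon,\delta)$, and with objects and arrows that interpret the ground types and PCF constants up to $\sim$. A *modal context* is a finite product of objects $QX_i$. An arrow $f:C\to X$ out of a modal context has a co-Kleisli lifting $f^*:C\to QX$. We use only the following properties, proved by Kavvos (2017, §§4.2, 7.1, 7.2).

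- **(Q1)** $\approx$ implies $\sim$. Composition and pairing preserve $\approx$, and the laws of categories and finite products hold up to $\approx$.
- **(Q2)** $(-)^*$ preserves $\approx$. Moreover $\epsilon\circ f^*\approx f$, $\epsilon^*\approx id$, and $(f\circ k)^*\approx f^*\circ k$ for every arrow $k$ between modal contexts.

**Definition 1** (Kavvos). Let $C$ be a modal context. An *intensional fixed point* (IFP) of $f:C\times QX\to X$ is an arrow $f^\dagger:C\to X$ with
$$f^\dagger\sim f\circ\langle id,(f^\dagger)^*\rangle .$$
The object $X$ has *parametric IFPs* if one is given for every such $C$ and $f$. They are *natural* if $(-)^\dagger$ preserves $\approx$ and $(f\circ(k\times id))^\dagger\approx f^\dagger\circ k$ for all arrows $k$ between modal contexts. A model is *weakly extensional* if $\lambda(-)$ preserves $\approx$ and $\lambda(f\circ(g\times id))\approx\lambda(f)\circ g$.

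Types are interpreted by $⟦A\to B⟧=⟦B⟧^{⟦A⟧}$ and $⟦\Box A⟧=Q⟦A⟧$. The object $⟦\Delta;\Gamma⟧$ is the product of the $Q⟦B⟧$ for $B$ in $\Delta$ and the $⟦A⟧$ for $A$ in $\Gamma$. An iPCF v2.0 model has, in particular, parametric IFPs at the types of (R3).

### 2.3 Assemblies

Fix an acceptable numbering, and write $r\cdot a=\varphi_r(a)$. Let $H$ be the halting set.

An assembly $X$ is a set whose elements have non-empty sets of numbers as *realizers*. We write $R_X$ for the set of all its realizers. An arrow of $\mathfrak{Asm}(K_1)$ is a function together with an index that tracks it on realizers. Two arrows are related by $\sim$ if their functions agree, and by $\approx$ if their trackers also agree on realizers.

The elements of $\Box X$ are the pairs $(x,a)$ with $a$ realizing $x$, and the only realizer of $(x,a)$ is $a$. In the *standard exponential* $Y^X$, a function is realized by its trackers. In the lift $X_\bot$, the number $r$ realizes $x$ if $r\cdot0$ does, and realizes $\bot$ if $r\cdot0$ diverges. The ground types denote $\mathbb N_\bot$ and $\mathbb B_\bot$. We regard a set $S\subseteq\mathbb N$ as an assembly in which each number realizes itself.

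All assemblies that interpret types are *modest*: no number realizes two elements. For modest $X$ we identify $\Box X$ with $R_X$, and write $a=_Xb$ when $a$ and $b$ realize the same element.

A *code map* on $X$ is a function $h:R_X\to R_X$ that is the restriction of a partial computable function. Up to $\approx$, the code maps are the arrows $\Box X\to X$. An IFP of $h$ amounts to an $a\in R_X$ with $h(a)=_Xa$. We call $h$ *diagonal* if there is none.

An *effective domain* is a Scott domain with an enumeration of its compact elements for which order and consistency are decidable and joins are computable. An element is *computable* if the set of compact elements below it is c.e. The computable elements of $D$, realized by the c.e. indices of these sets, form a modest assembly $D^c$. Effective domains are closed under function spaces and uniformly given countable products, and least fixed points of computable maps are computable. We need the generalised Myhill–Shepherdson theorem (Ershov 1977; see also Longley 1995).

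**Fact 1.** For effective domains $D$ and $E$, application induces an isomorphism $[D\to E]^c\cong(E^c)^{D^c}$.

## 3 Soundness without Weak Extensionality

Substitution under a box must be respected up to $\approx$, whereas $\lambda(-)$ is natural only up to $\sim$. This is the source of (R1). However, the usual semantic clauses need only determine each denotation up to $\sim$. We shall use the remaining freedom to choose denotations that commute with substitution.

**Definition 2.** An *interpretation* assigns an arrow $⟦M⟧:⟦\Delta;\Gamma⟧\to⟦A⟧$ to each judgement, so that constants have their given meanings up to $\sim$, and

$$⟦x⟧\sim\pi_x,\qquad⟦u⟧\sim\epsilon\circ\pi_u,\qquad⟦MN⟧\sim\mathsf{ev}\circ\langle⟦M⟧,⟦N⟧\rangle,\qquad⟦\lambda x.M⟧\sim\lambda⟦M⟧,$$
$$⟦\mathsf{box}\,M⟧\sim⟦M⟧^*\circ\pi_\Delta,\qquad⟦\mathsf{let\ box}\ u\Leftarrow M\ \mathsf{in}\ N⟧\sim⟦N⟧\circ\langle\pi_\Delta,⟦M⟧,\pi_\Gamma\rangle .$$

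It is *sound* if $M=N$ implies $⟦M⟧\sim⟦N⟧$.

A substitution $\theta$ from $\Delta;\Gamma$ to $\Delta';\Gamma'$ consists of terms $\Delta;\cdot\vdash\theta u$ for $u\in\Delta'$ and $\Delta;\Gamma\vdash\theta x$ for $x\in\Gamma'$, of the right types. Put
$$⟦\theta⟧=\big\langle(⟦\theta u⟧^*\circ\pi_\Delta)_{u\in\Delta'},\ (⟦\theta x⟧)_{x\in\Gamma'}\big\rangle .$$

### 3.1 Skeletons

The following device is the abstraction of *maximal free expressions*, which Hughes (1982) used to compile lazy languages.

Let $\Delta;\Gamma\vdash E:A$, with $E$ not a variable. The *parts* of $E$ are its maximal proper subterm occurrences none of whose free variables is bound in $E$. The *skeleton* $E^\circ$ is obtained by replacing the parts, from left to right, by distinct fresh variables. A fresh variable is modal if its occurrence lies under a $\mathsf{box}$ or $\mathsf{fix}$ of $E$, and ordinary otherwise.

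For example, $\lambda x.\,x\,(u\,v)$ has skeleton $\lambda x.\,x\,y$. Every application has skeleton $y_1y_2$, and every boxed term has skeleton $\mathsf{box}\,y$.

The skeleton has type $A$ in the context $\Delta^\circ;\Gamma^\circ$ of its fresh variables. A part under a $\mathsf{box}$ or $\mathsf{fix}$ has all its free variables in $\Delta$. Hence the parts form a substitution $\theta_E$ with $E\equiv E^\circ\theta_E$.

**Lemma 1.** For every substitution $\theta$, the term $E\theta$ has skeleton $E^\circ$, and its parts are the terms $N\theta$ with $N$ a part of $E$. The skeleton of $E^\circ$ is $E^\circ$.

*Proof.* Every free occurrence of a variable in $E$ lies within a part. Since substitution avoids capture, no $N\theta$ has a free variable bound in $E\theta$. A proper subterm that is not within a part has a free occurrence of a variable bound in $E$. That occurrence lies outside all parts, so it survives both substitution and the passage to $E^\circ$. ∎

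### 3.2 The soundness theorem

**Theorem 1** (Soundness). Suppose that a model has parametric IFPs at $⟦A⟧$ for all $A\in\mathcal T$. Then $\mathrm{iPCF}[\mathcal T]$ has a sound interpretation in it such that
$$⟦M\theta⟧\approx⟦M⟧\circ⟦\theta⟧\tag{1}$$
for every term $M$ and substitution $\theta$.

*Proof.* Put $⟦x⟧=\pi_x$ and $⟦u⟧=\epsilon\circ\pi_u$. For any other term, put
$$⟦E⟧=k(E^\circ)\circ⟦\theta_E⟧ .$$
Here $k(\mathsf{fix}\ z\ \mathsf{in}\ L)=⟦L⟧^\dagger$. For every other skeleton, $k(E^\circ)$ is the right-hand side of its clause in Definition 2, in the context $\Delta^\circ;\Gamma^\circ$. The parts of $E$ and the immediate subterms of $E^\circ$ are smaller than $E$, so this is a recursion on size.

*Step 1.* If $\Delta;\cdot\vdash N:A$, then $⟦\Delta;\Gamma\vdash N⟧\approx⟦\Delta;\cdot\vdash N⟧\circ\pi_\Delta$.

We use induction on $N$. For a variable this is a law of products. Otherwise both sides use the same $k(N^\circ)$. The modal components of $⟦\theta_N⟧$ agree by definition, and the ordinary ones by the induction hypothesis.

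*Step 2.* We prove (1) by induction on the size of $M$.

CASE($x$). This is a law of products.

CASE($u$). By (Q2) and Step 1, $⟦u⟧\circ⟦\theta⟧\approx\epsilon\circ⟦\theta u⟧^*\circ\pi_\Delta\approx⟦\Delta;\Gamma\vdash\theta u⟧$.

CASE($E$). By Lemma 1 it suffices to compare the components of $⟦\theta_{E\theta}⟧$ and $⟦\theta_E⟧\circ⟦\theta⟧$. For an ordinary part, use the induction hypothesis. For a modal part $N$, let $\theta_0$ be the restriction of $\theta$ to the modal contexts. The induction hypothesis and (Q2) give
$$⟦N\theta_0⟧^*\circ\pi_\Delta\approx(⟦N⟧\circ⟦\theta_0⟧)^*\circ\pi_\Delta\approx⟦N⟧^*\circ⟦\theta_0⟧\circ\pi_\Delta\approx⟦N⟧^*\circ\pi_{\Delta'}\circ⟦\theta⟧ .$$

Since $(\epsilon\circ\pi_u)^*\approx\pi_u$, identity and weakening substitutions denote identities and projections up to $\approx$. Thus (1) includes weakening, and $⟦E^\circ⟧\approx k(E^\circ)$.

*Step 3.* We verify the clauses, writing $\theta$ for $\theta_E$. Those for constants and application follow from (Q1), and that for $\mathsf{box}$ from $\epsilon^*\approx id$.

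Let $E\equiv\lambda x.M$ and $E^\circ\equiv\lambda x.L$. By weakening, the extension of $\theta$ by $x/x$ denotes $⟦\theta⟧\times id$. Hence, by (1),
$$⟦E⟧=\lambda⟦L⟧\circ⟦\theta⟧\sim\lambda\big(⟦L⟧\circ(⟦\theta⟧\times id)\big)\sim\lambda⟦M⟧ .$$

Let $E\equiv\mathsf{let\ box}\ u\Leftarrow M\ \mathsf{in}\ N$ and $E^\circ\equiv\mathsf{let\ box}\ u\Leftarrow y\ \mathsf{in}\ L$. If $\theta^+$ extends $\theta$ by $u/u$, then weakening and (Q2) give
$$\langle\pi_{\Delta^\circ},\pi_y,\pi_{\Gamma^\circ}\rangle\circ⟦\theta⟧\approx⟦\theta^+⟧\circ\langle\pi_\Delta,⟦M⟧,\pi_\Gamma\rangle .$$
Compose with $⟦L⟧$, and use $⟦L⟧\circ⟦\theta^+⟧\approx⟦N⟧$.

*Step 4.* The congruence rules and the equations for constants follow from the clauses. The β-rules for $\to$ and $\Box$ follow from the clauses and (1).

Finally, let $E$ be a fixed point, with $E^\circ\equiv\mathsf{fix}\ z\ \mathsf{in}\ L$. Then
$$⟦E^\circ⟧\approx⟦L⟧^\dagger\sim⟦L⟧\circ\langle id,(⟦L⟧^\dagger)^*\rangle\approx⟦L⟧\circ\langle id,⟦E^\circ⟧^*\rangle\sim⟦L[\mathsf{box}\,E^\circ/z]⟧ .$$
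Composing with $⟦\theta_E⟧$ and applying (1) gives the equation for $E$. ∎

## 4 Natural Fixed Points

### 4.1 A natural recursion theorem

The fixed point in Kleene's theorem depends on the index by which a code map is given. Naturality requires one that depends only on the map. We obtain it by searching through Kleene's fixed points for all indices at once. Search for fixed points is familiar for c.e. equivalence relations (Badaev 1991). Our relations $=_X$ are not c.e., but a c.e. part of them suffices.

**Definition 3.** A modest assembly $X$ is *precomplete* if for every partial computable $\psi$ there is a total computable $d:\mathbb N\to R_X$ such that $d(n)=_X\psi(n)$ whenever $\psi(n)$ is defined and lies in $R_X$.

This property is invariant under isomorphism. When $R_X=\mathbb N$ it is the notion of Ershov (1973).

**Theorem 2** (Natural Recursion). Every precomplete assembly has natural IFPs.

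*Proof.* Choose $d$ for $\psi(n)=n\cdot n$, and fix a computable enumeration of the pairs $(n,b)$ with $n\cdot n=b$. For a code map $h$, let $\Phi(h)=d(n)$, where $(n,b)$ is the first pair such that $h(d(n))=b$.

Each test terminates, because $d(n)\in R_X$. The function $h\circ d$ is total and computable, and if $n$ is an index for it then $(n,h(d(n)))$ passes the test. So $\Phi(h)$ is defined. For any pair that passes we have $n\cdot n=b\in R_X$, and so $d(n)=_Xb=h(d(n))$.

Thus $\Phi(h)$ is a fixed point of $h$. It is computable from an index for $h$, and it depends only on the function $h$.

Now let $f:C\times\Box X\to X$. An element $c$ of the modal context $C$ has exactly one realizer. Fixing this realizer in the tracker of $f$ gives a code map $h_c$. Let $f^\dagger$ be the arrow whose tracker sends the realizer of $c$ to $\Phi(h_c)$. It is an IFP of $f$.

Intensionally equal arrows give the same maps $h_c$, so $(-)^\dagger$ preserves $\approx$. For $k:C'\to C$, the arrow $f\circ(k\times id)$ gives the map $h_{k(c')}$ at $c'$. Hence $(f\circ(k\times id))^\dagger\approx f^\dagger\circ k$. ∎

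**Lemma 2.** $D^c$ is precomplete for every effective domain $D$. If $X$ is precomplete, so is $X^{\Box Z}$ for every assembly $Z$.

*Proof.* For $D^c$, let $d(n)$ wait for $\psi(n)$ and then enumerate the compact elements that it lists, discarding any that is inconsistent with those already kept. Let it also enumerate $\bot$, and close its output downwards and under finite joins. The output is always an ideal. If $\psi(n)$ is a realizer, nothing is discarded and nothing is added.

For $X^{\Box Z}$, choose $d'$ for the partial function $\langle n,a\rangle\mapsto\psi(n)\cdot a$. Let $d(n)$ be an index for $a\mapsto d'\langle n,a\rangle$. Any such index tracks a function $\Box Z\to X$, and it tracks the same function as $\psi(n)$ if the latter is a realizer. ∎

As $\mathbb N_\bot$ and $\mathbb B_\bot$ are isomorphic to the assemblies of flat domains, we obtain:

**Corollary 1.** $\mathfrak{Asm}(K_1)$ is a natural model of iPCF v2.0.

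### 4.2 Abstraction is not natural

No similar choice can be made for $\lambda(-)$.

**Proposition 1.** There is no choice of exponentials and of operations $\lambda(-)$ for which $\mathfrak{Asm}(K_1)$, with the exposure $\Box$, is weakly extensional.

*Proof.* Let $r(n,a)=a$ if $n$ has not entered $H$ within $a$ steps. If $n$ enters at step $s\le a$, let $r(n,a)$ be a program that returns $a\cdot0$ once it finds some $a'<s$ such that $a'\cdot0$ and $a\cdot0$ converge to the same value.

Then $r$ tracks an arrow $f:\mathbb N\times\mathbb N_\bot\to\mathbb N_\bot$. For $n\notin H$, the function $f(n,-)$ is the identity. For $n\in H$, it is the identity restricted to a finite set.

The arrows $f\circ(n\times id)$ with $n\notin H$ are all intensionally equal. Under weak extensionality, the tracker of $\lambda(f)$ would therefore be constant on the complement of $H$. It never takes that value on $H$, since there it realizes other functions. This would decide $H$. ∎

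## 5 Which Types Have Fixed Points?

In this section types have Kavvos's interpretation: exponentials are standard, and $⟦\Box A⟧=\Box⟦A⟧$. Consider the following classes of types, where $A$ is arbitrary and $k\ge1$:

$$\begin{aligned}
\mathsf P&::=G\mid A\to\mathsf P\\
\mathsf C&::=\Box A\mid\mathsf P\to\mathsf C &\qquad \mathsf C_0&::=\Box^kG\mid\mathsf P\to\mathsf C_0\\
\mathsf D&::=G\mid\mathsf D\to\mathsf D\mid\mathsf C_0\to\mathsf D &\qquad \mathsf F&::=G\mid\mathsf D\to\mathsf F\mid\mathsf C\to\mathsf F
\end{aligned}$$

The class $\mathsf F$ contains the types of (R3) and all PCF types. We shall show that it is exactly the class of types with IFPs.

### 5.1 The shape of types

Retracts are understood up to $\sim$. Call $S\subseteq\mathbb N$ *wild* if $S=R_{⟦A\to B⟧}$ for some types $A$ and $B$.

**Lemma 3.**

1. Every $R_{⟦A⟧}$ has an infinite decidable subset. Hence $\mathbb N$ is a retract of $⟦\Box A⟧$.
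2. If $C\in\mathsf C_0$ then $⟦C⟧\cong\mathbb N$. If $C\in\mathsf C\setminus\mathsf C_0$ then $⟦C⟧\cong S$ for a wild $S$.
3. Every wild $S$ has an element $c$ with the following property. For each $\Pi^0_2$ predicate $P$ there is a total computable $a$ such that, for all $e$, we have $a(e)\ne c$ and
$$a(e)\in S\iff P(e,a(e)).$$

*Proof.* (1) At ground types every number is a realizer, and $\Box$ does not change the set of realizers. At a function type, apply the padding lemma to a constant function whose value is a realizer.

(2) A type in $\mathsf P$ denotes some $⟦G⟧^X$, up to isomorphism. Given an element $y$ of it, we can compute from $n$ a realizer of $y$ if $n\in H$, and of the everywhere undefined function otherwise. Since $H$ is undecidable, every arrow from $⟦G⟧^X$ to a subset of $\mathbb N$ is constant. So $P_1\to\dots\to P_n\to\Box^kB$, with $P_i\in\mathsf P$, denotes $R_{⟦B⟧}$ up to isomorphism. Now take $B$ to be ground or a function type.

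(3) Let $S=R_{⟦A\to B⟧}$, choose $b_0\ne b_1$ in $R_{⟦B⟧}$, and let $c$ be an index for the constant $b_1$. Write $P(e,a)$ as $\forall y\,\exists w\,P_0(e,a,y,w)$ with $P_0$ decidable. The recursion theorem with parameters gives an $a$ such that $a(e)\cdot x$ is $b_0$ if $\forall y\le x\,\exists w\,P_0(e,a(e),y,w)$, and diverges otherwise. If $P(e,a(e))$ holds, then $a(e)$ tracks a constant function. Otherwise it has finite domain, and tracks nothing because $R_{⟦A⟧}$ is infinite. ∎

**Lemma 4.** Let $X$ be a retract of $Y$, both modest. If $X$ has a diagonal map, so does $Y$.

*Proof.* Let $s$ and $r$ track the section and the retraction, and let $h$ be diagonal on $X$. If $b=_Ys\cdot h(r\cdot b)$, then $r\cdot b=_Xh(r\cdot b)$, which is impossible. ∎

### 5.2 Four diagonal arguments

Write $TX=\mathbb B_\bot^X$. We regard its elements as partial functions from $X$ to $\{0,1\}$, and write $e\langle a\rangle$ for the truth value, if any, that the index $e$ computes from the realizer $a$.

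We use the following form of the Rice–Shapiro argument:

> **(M)** If $x\subseteq y$ in $TX$, and $F\in T^2X$ is defined at $x$, then $F(y)=F(x)$.

Indeed, from $n$ we can compute a realizer of $x$ if $n\notin H$, and of $y$ if $n\in H$. So a failure of (M) would enumerate the complement of $H$.

The first case of the next lemma is close to the theorem of Hoyrup and Rojas (2017) that the semidecidable properties of total computable functions have no effective enumeration.

**Lemma 5.** Let $S$ be wild. Each of $T(\mathbb N^{\mathbb N})$, $T^2(\mathbb N^{\mathbb N})$, $T^2S$ and $T^3S$ has a diagonal map.

*Proof.* In each case we are given a realizer $e$ of an element $F$, and we compute a realizer of an element $F'\ne F$.

CASE($T(\mathbb N^{\mathbb N})$). Let $o$ be an index for the sequence $0^\omega$. If $F(0^\omega)$ is defined, then $F(0^t10^\omega)$ is defined for infinitely many $t$. For suppose that it is undefined for all $t\ge t_0$. From $n$ we can compute an index for the sequence that is $0^{t_0+s}10^\omega$ if $n$ enters $H$ at step $s$, and $0^\omega$ if $n\notin H$. Applying $F$ would enumerate the complement of $H$.

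We describe a procedure that accepts certain indices $i$. Accept $i$ if $e\langle o\rangle$ has not converged within $i$ steps. If it converges at step $s\le i$, find by a fixed search distinct $t_0,\dots,t_s$ with each $F(0^{t_l}10^\omega)$ defined, and put $\sigma_l=0^{t_l}1$. Accept $i$ on seeing either that

- $\varphi_i$ is incompatible with every $\sigma_l$, or
- $\varphi_i$ and some $\varphi_j$ with $j<s$ extend the same $\sigma_l$.

A total $\varphi_i$ with $i<s$ also meets one of these conditions. So, on indices of total functions, acceptance depends only on the function. Returning $0$ on acceptance therefore defines an element $F'$.

If $F(0^\omega)$ is undefined, then $F'$ is total and differs from $F$. Otherwise the $s+1$ strings $\sigma_l$ are pairwise incompatible, so one of them is extended by no $\varphi_j$ with $j<s$. At the corresponding $\sigma_l0^\omega$, the function $F$ is defined and $F'$ is not.

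CASE($T^2(\mathbb N^{\mathbb N})$). Let $U\in T(\mathbb N^{\mathbb N})$ be constantly $0$, with realizer $o$. Let $U_{s,m}$ be its restriction to $\{g\mid g(s)<m\}$.

If $F(U)$ is defined, then for each $s$ some $F(U_{s,m})$ is defined. To see this, restrict $U$ to those $g$ such that $n$ has not entered $H$ within $g(s)$ steps. The result is $U$ if $n\notin H$, and some $U_{s,m}$ otherwise. If no $F(U_{s,m})$ were defined, we could enumerate the complement of $H$.

Define $g(i)=0$ if $e\langle o\rangle$ has not converged within $i$ steps. If it converges at step $s\le i$, let $g(i)$ be the first $m$ found with $F(U_{s,m})$ defined. Then $g$ is total. Let $F'$ be evaluation at $g$. If $F(U)$ is undefined, then $F'$ differs from $F$ at $U$. Otherwise it differs at $U_{s,m}$, since $g(s)=m$.

CASE($T^2S$). A finite partial function on $\mathbb N$ gives, by restriction to $S$, an element of $TS$ and a realizer for it. By Lemma 3(3), compute $a$ such that
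$$a\in S\iff e\langle\{a\mapsto0\}\rangle\text{ diverges or }e\langle\emptyset\rangle\text{ converges}.$$
If $a\notin S$, the two arguments realize the same element, so the right-hand side holds. Hence $a\in S$. Let $F'$ be evaluation at $a$. It is defined at $\{a\mapsto0\}$ and undefined at $\emptyset$, so $F'\ne F$.

CASE($T^3S$). Take $c$ from Lemma 3(3). For $i\in\{0,1\}$ and $a\ne c$, let $k_{i,a}$ be an index for the procedure that, given $q$, returns $q\langle a\rangle$ if $q\langle c\rangle=i$ and diverges otherwise. It realizes an element of $T^2S$ when $a\in S$.

Say that $V\in T^2S$ *passes test* $(i,a)$ if
$$V(\{c\mapsto i,\,a\mapsto0\})=0\quad\text{and}\quad V(\{c\mapsto i,\,a\mapsto1\})=1 .$$
This is semidecidable. If $a\notin S$ then nothing passes, and if $a\in S$ then $k_{i,a}$ does.

Let $\alpha$ be the statement $e\langle k_{0,a}\rangle=0$, and $\beta$ the statement $e\langle k_{1,b}\rangle=1$. Apply Lemma 3(3) twice, first to obtain $b$ as a function of $(e,a)$, and then to obtain $a$ as a function of $e$, so that
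$$b\in S\iff\alpha,\qquad a\in S\iff\neg\alpha\vee\beta .$$

If $\alpha$ and $\beta$ both held, then $a,b\in S$. The elements realized by $k_{0,a}$ and $k_{1,b}$ would have a union in $T^2S$, at which $F$ takes both values by (M). So they do not both hold, and exactly one of $a,b$ lies in $S$.

We may therefore define $F'(V)$ to be $0$ if $V$ passes test $(0,a)$, and $1$ if $V$ passes test $(1,b)$. If $\alpha$ fails, $F'$ differs from $F$ at $k_{0,a}$. Otherwise $\beta$ fails, and they differ at $k_{1,b}$. ∎

### 5.3 The classification

**Theorem 3.** For every type $A$, the following are equivalent.

1. $A\in\mathsf F$.
2. $⟦A⟧$ is precomplete.
3. $⟦A⟧$ has natural IFPs.
4. Every arrow $\Box⟦A⟧\to⟦A⟧$ has an IFP.

*Proof.* CASE($1\Rightarrow2$). By induction, every type in $\mathsf D$ denotes some $D^c$ up to isomorphism. This uses Fact 1, Lemma 3(2), and $(D^c)^{\mathbb N}\cong(D^\omega)^c$. After its arguments are permuted, a type in $\mathsf F$ has the form $C_1\to\dots\to C_n\to D$ with $C_i\in\mathsf C$ and $D\in\mathsf D$. By Lemma 3(2), each $⟦C_i⟧$ is isomorphic to some $\Box Z$. Now apply Lemma 2.

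CASE($2\Rightarrow3\Rightarrow4$). This is Theorem 2, followed by taking the empty context.

CASE($4\Rightarrow1$). All types are inhabited. So if $X$ is a retract of $⟦B_i⟧$ and $Y$ is a retract of $⟦B_0⟧$, then $Y^X$ is a retract of $⟦B_1\to\dots\to B_n\to B_0⟧$. Also, $\mathbb B_\bot$ is a retract of both ground types.

We claim that if $B\notin\mathsf D\cup\mathsf C$, then $⟦B⟧$ has a retract $T^k(\mathbb N^{\mathbb N})$ with $k\ge0$, or a retract $T^kS$ with $k\ge1$ and $S$ wild. Write $B=B_1\to\dots\to B_n\to B_0$, with $B_0$ ground or modal, and use induction.

- If $B_0$ is modal, then some $B_i$ with $i\ge1$ is not in $\mathsf P$. By Lemma 3(1), $\mathbb N$ is a retract of both $⟦B_i⟧$ and $⟦B_0⟧$. So $\mathbb N^{\mathbb N}$ is a retract of $⟦B⟧$.
- If $B_0$ is ground, then some $B_i$ is not in $\mathsf D\cup\mathsf C_0$. Either $⟦B_i⟧\cong S$ by Lemma 3(2), or the induction hypothesis applies to $B_i$. In both cases, apply $T$ to the resulting retract.

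Now let $A\notin\mathsf F$. If $A$ ends in a modal type, then $\mathbb N$ is a retract of $⟦A⟧$, and the successor is diagonal on $\mathbb N$.

Otherwise $A$ has an argument outside $\mathsf D\cup\mathsf C$. By the claim, $⟦A⟧$ has a retract $T^k(\mathbb N^{\mathbb N})$ with $k\ge1$, or $T^kS$ with $k\ge2$. In any cartesian closed category $TX$ is a retract of $T^3X$. So $⟦A⟧$ has one of the four assemblies of Lemma 5 as a retract.

In each case Lemma 4 refutes (4). ∎

The existence of IFPs is also necessary for interpreting Löb's rule. With a view to §6, we allow the clause for boxes to take the form
$$⟦\mathsf{box}\,M⟧\sim\eta\circ⟦M⟧^*\circ\pi_\Delta\tag{2}$$
for some arrow $\eta:\Box⟦A⟧\to⟦\Box A⟧$. So far $\eta$ has been the identity.

**Lemma 6.** Suppose that a sound interpretation in $\mathfrak{Asm}(K_1)$ includes $\mathsf{fix}$ at $A$. Then $g\circ\eta$ has an IFP for every $g:⟦\Box A⟧\to⟦A⟧$.

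*Proof.* In the modal context $u:\Box A\to A$, let $L\equiv\mathsf{fix}\ z\ \mathsf{in}\ u\,z$. Since $L=u\,(\mathsf{box}\,L)$, we have $⟦L⟧\sim\mathsf{ev}\circ\langle\epsilon,\eta\circ⟦L⟧^*\rangle$. A realizer of $g$ gives a point $p$ of $\Box⟦\Box A\to A⟧$. Then $⟦L⟧\circ p\sim g\circ\eta\circ(⟦L⟧\circ p)^*$. ∎

Together with Theorems 1 and 3, this gives the exact extent of Kavvos's model.

**Corollary 2.** With Kavvos's interpretation of types, $\mathrm{iPCF}[\mathcal T]$ has a sound interpretation in $\mathfrak{Asm}(K_1)$ if and only if $\mathcal T\subseteq\mathsf F$.

## 6 $\mathfrak{Asm}(K_1)$ as a Model of iPCF

### 6.1 Two necessary changes

An exposure need not preserve isomorphisms, so it matters how an exponential is presented.

**Definition 4.** An interpretation of types in $\mathfrak{Asm}(K_1)$ is *total* if
$$⟦\mathsf{Nat}⟧=\mathbb N_\bot,\qquad⟦\mathsf{Bool}⟧=\mathbb B_\bot,\qquad⟦\Box A⟧=(\Box⟦A⟧)_\bot,$$
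and each $⟦A\to B⟧$ is an exponential of $⟦A⟧$ and $⟦B⟧$ in which every number is a realizer.

Modal variables still range over $\Box⟦A⟧$. When modal types are lifted, the clause for $\mathsf{box}$ is (2), with $\eta$ the inclusion. The clause for $\mathsf{let\ box}$ becomes strict: the value is the least element where $⟦M⟧$ is $\bot$, and is as before elsewhere.

**Proposition 2.** Let $⟦\mathsf{Nat}⟧=\mathbb N_\bot$, and let function types denote exponentials. Then iPCF, even without intensional operations, has no sound interpretation in $\mathfrak{Asm}(K_1)$ in either of these cases:

1. $⟦\Box A⟧=\Box⟦A⟧$ for all $A$;
2. $⟦\Box A⟧=(\Box⟦A⟧)_\bot$ for all $A$, and $⟦\mathsf{Nat}\to\mathsf{Nat}⟧$ is the standard exponential.

*Proof.* In the first case $⟦\Box\mathsf{Nat}⟧=\mathbb N$, and the successor contradicts Lemma 6.

In the second, $X=⟦\Box(\mathsf{Nat}\to\mathsf{Nat})⟧$ is $S_\bot$ for a wild $S$. Every arrow $\Box X\to S_\bot$ extends strictly along $\eta$, so by Lemma 6 it suffices to find a diagonal map. Use Lemma 3(3) to arrange that $a(e)\in S$ just if $e\cdot0$ does not converge to $a(e)$. For $e\in R_X$, convergence to $a(e)$ would imply $a(e)\in S$, which is contradictory. So $a(e)\in S$, and $e$ does not realize it. Send $e$ to a program that returns $a(e)$. ∎

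### 6.2 A domain of terms

Our plan is to arrange that the realizers of $⟦A⟧$ are, up to a computable bijection, the closed terms of a language. For this the language must define every element.

Let iPCF⁺ be iPCF with the following further constants. The first two are due to Plotkin (1977).

- A parallel conditional $\mathsf{pif}$ at each ground type. It has the rules of the conditional, and also $\mathsf{pif}\,M\,c\,c\longrightarrow c$ for ground constants $c$.
- A quantifier $\exists:(\mathsf{Nat}\to\mathsf{Bool})\to\mathsf{Bool}$. We have $\exists M\longrightarrow\mathsf{true}$ if some $M\,\hat n\longrightarrow^*\mathsf{true}$, and $\exists M\longrightarrow\mathsf{false}$ if $M\,\Omega\longrightarrow^*\mathsf{false}$.
- Constants $\mathsf{num}_A:\Box A\to\mathsf{Nat}$ and $\mathsf{code}_A:\mathsf{Nat}\to\Box A$. For closed $P$ with $\#P=n$, we have $\mathsf{num}_A(\mathsf{box}\,P)\longrightarrow\hat n$ and $\mathsf{code}_A\,\hat n\longrightarrow\mathsf{box}\,P$.

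Here $\#:\Lambda_A\to\mathbb N$ is a bijection, computable uniformly in $A$, from the set $\Lambda_A$ of closed iPCF⁺ terms of type $A$. The intensional operations of iPCF are undefined on terms that contain new constants. Following Kavvos, we write
$$\mathsf{eval}\equiv\lambda x.\,\mathsf{let\ box}\ u\Leftarrow x\ \mathsf{in}\ u,\qquad\Omega\equiv\mathsf{fix}\ z\ \mathsf{in}\ \mathsf{eval}\,z,\qquad\mathbf Y\equiv\mathsf{fix}\ z\ \mathsf{in}\ \lambda f.\,f(\mathsf{eval}\,z\,f).$$

Define effective domains as follows. $D_{\mathsf{Nat}}$ and $D_{\mathsf{Bool}}$ are the usual flat domains, $D_{\Box A}$ is the flat domain on $\Lambda_A$, and $D_{A\to B}=[D_A\to D_B]$. Let $\mathcal V=\prod_A\prod_{P\in\Lambda_A}D_A$.

Let $v\in\mathcal V$, let $\sigma$ assign closed terms to the modal variables, and let $\rho$ assign elements to the ordinary ones. Define $[M]_v\sigma\rho$ by structural recursion. Ordinary variables, abstraction, application, the PCF constants, $\mathsf{pif}$ and $\exists$ are treated as in the Scott model. The constants $\tilde f$, $\mathsf{num}$ and $\mathsf{code}$ denote the strict extensions of $f$, $\#$ and $\#^{-1}$, with value $\bot$ where $f$ is undefined. The other clauses are

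$$\begin{aligned}
{}[u]_v\sigma\rho&=v(\sigma u),\\
[\mathsf{box}\,M]_v\sigma\rho&=M\sigma,\\
[\mathsf{let\ box}\ u\Leftarrow M\ \mathsf{in}\ N]_v\sigma\rho&=\begin{cases}[N]_v\,\sigma[u\mapsto P]\,\rho&\text{if }[M]_v\sigma\rho=P,\\ \bot&\text{if }[M]_v\sigma\rho=\bot,\end{cases}\\
[\mathsf{fix}\ z\ \mathsf{in}\ M]_v\sigma\rho&=[M]_v\,\sigma\,[z\mapsto(\mathsf{fix}\ z\ \mathsf{in}\ M)\sigma].
\end{aligned}$$

By induction, $[M]_v\sigma\rho$ is a continuous and computable function of $(v,\rho)$, uniformly in $M$ and $\sigma$. Indeed, it is built from projections and computable constants by application, currying, and strict case analysis over uniformly computable families.

Hence $\Psi(v)(P)=[P]_v$ defines a computable map $\Psi:\mathcal V\to\mathcal V$. Let $v_n=\Psi^n(\bot)$. From now on $v$ denotes $\bigsqcup_nv_n$, and we omit it as a subscript. Thus $v(P)=[P]$, and a realizer of $v(P)$ in $D_A^c$ can be computed from $P$.

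**Lemma 7.** If $M=N$, then $[M]=[N]$. Moreover, if $\theta$ assigns closed terms to the ordinary variables, then $[M]\,\sigma\,(v\circ\theta)=v(M\sigma\theta)$.

*Proof.* By induction on $M$,
$$[M[N/x]]\sigma\rho=[M]\,\sigma\,\rho[x\mapsto[N]\sigma\rho].\tag{3}$$
The cases of $\mathsf{box}$ and $\mathsf{fix}$ hold because $x$ is not free in such terms. Next, for $\Delta;\cdot\vdash N:A$, we claim that
$$[M[N/u]]\sigma\rho=[M]\,\sigma[u\mapsto N\sigma]\,\rho.\tag{4}$$
In an induction on $M$, the only case that is not immediate is $M\equiv u$, which asks that $[N]\sigma=v(N\sigma)$. For closed $N$ this is the fixed-point equation for $v$, so (4) holds for closed $N$. Iterating that instance gives $[N]\sigma=[N\sigma]=v(N\sigma)$ for arbitrary $N$, and (4) follows.

Equations (3) and (4) give the second assertion. They also validate the two β-rules, and (3) validates the rule for $\mathsf{fix}$. The congruence rules hold by compositionality. The rules for constants hold by definition, once we note that $v_{n+1}(\Omega)=v_n(\Omega)$, so that $[\Omega]=\bot$. ∎

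Call $\mathsf{Nat}$, $\mathsf{Bool}$ and the modal types *observable*. An element $d\ne\bot$ at an observable type has a *canonical term* $\bar d$: a numeral, a boolean constant, or $\mathsf{box}\,d$.

**Lemma 8.** Let $P$ be closed and of observable type, and let $d\ne\bot$. Then $v(P)=d$ if and only if $P\longrightarrow^*\bar d$.

*Proof.* Lemma 7 gives one direction. For the other we adapt Plotkin's argument. Define $d\lhd P$ between $D_A$ and $\Lambda_A$ as follows. At observable types it means that $d=\bot$ or $P\longrightarrow^*\bar d$. At function types it means that $d(e)\lhd PP'$ whenever $e\lhd P'$.

By induction on types, $\{d\mid d\lhd P\}$ contains $\bot$ and is closed under suprema of chains. Also, $d\lhd P$ holds whenever $P\longrightarrow^*P'$ and $d\lhd P'$.

Suppose that $v_n(P)\lhd P$ for all closed $P$. We show by induction on $M$ that $[M]_{v_n}\sigma\rho\lhd M\sigma\theta$ for all $\sigma$, whenever $\rho(x)\lhd\theta x$ for each $x$. Ordinary variables, abstraction and application are handled as for PCF.

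CASE($u$). This is the assumption on $v_n$.

CASE($\mathsf{box}$). The term $\mathsf{box}\,(M\sigma)$ is the canonical term of $M\sigma$.

CASE($\mathsf{let\ box}$). If $[M]_{v_n}\sigma\rho=\bot$ there is nothing to prove. If it is $P$, then $M\sigma\theta\longrightarrow^*\mathsf{box}\,P$. The whole term then reduces to $N\sigma[u\mapsto P]\theta$, and the hypothesis for $N$ applies.

CASE($\mathsf{fix}$). Let $P\equiv(\mathsf{fix}\ z\ \mathsf{in}\ M)\sigma$. Since $P\lhd\mathsf{box}\,P$, the hypothesis for $M$ gives $[M]_{v_n}\sigma[z\mapsto P]\lhd M\sigma[\mathsf{box}\,P/z]$. The term on the right is a reduct of $P$.

CASE(constants). For first-order constants, reduce the defined arguments to canonical terms and apply the corresponding rule. For $\exists$, let $d\lhd P$. If $d(m)$ is true, then $P\,\hat m\longrightarrow^*\mathsf{true}$. If $d(\bot)$ is false, then $P\,\Omega\longrightarrow^*\mathsf{false}$. In all other cases $\exists$ takes the value $\bot$ at $d$.

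It follows that $v_{n+1}(P)\lhd P$ for all closed $P$. Induction on $n$ and closure under suprema give $v(P)\lhd P$. ∎

### 6.3 Terms as realizers

We need two classical theorems.

**Fact 2** (Plotkin 1977). Every computable element of the Scott model of PCF is denoted by a closed term of PCF with $\mathsf{pif}$ and $\exists$.

**Fact 3** (Ershov 1973). Equivalent precomplete numberings are recursively isomorphic. That is, an isomorphism between precomplete assemblies $X$ and $Y$ with $R_X=R_Y=\mathbb N$ is tracked by a computable permutation of $\mathbb N$.

**Lemma 9.** The map $v:\Lambda_A\to D_A^c$ is onto. Let $E_A$ be the assembly on $D_A^c$ in which $\#P$ realizes $v(P)$. Then the identity function is an isomorphism $E_A\cong D_A^c$.

*Proof.* We have $v_{n+1}(\mathbf Y)(g)=g(v_n(\mathbf Y)(g))$, so $\mathbf Y$ denotes the least fixed-point operator. Fact 2 therefore gives surjectivity at PCF types.

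The constants $\mathsf{num}$ and $\mathsf{code}$ denote mutually inverse maps. Lifting them through function types gives a definable, hence computable, isomorphism between each $D_A$ and the domain of a PCF type. So $v$ is onto at all types.

The identity $E_A\to D_A^c$ is tracked because $v$ is computable. For the converse, apply Lemma 2 with $\psi(n)=n$, and let $x_n$ be the element realized by $d(n)$. The strict map $n\mapsto x_n$ is a computable element of $D_{\mathsf{Nat}\to A}$, so it is $v(U)$ for some closed $U$. Then $n\mapsto\#(U\hat n)$ tracks the identity $D_A^c\to E_A$. ∎

**Lemma 10.** Total interpretations of types exist. For each of them there are isomorphisms $j_A:⟦A⟧\cong D_A^c$ and computable bijections $\ulcorner-\urcorner:\Lambda_A\to\mathbb N$ such that:

1. $j$ is the evident map at ground types, and commutes with application;
2. $\ulcorner P\urcorner$ realizes $j_A^{-1}(v(P))$;
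3. $j_{\Box A}$ sends $\bot$ to $\bot$, and sends the element $\ulcorner P\urcorner$ of $\Box⟦A⟧$ to $P$.

*Proof.* We use induction on types, and first construct $j$. At a function type it is given by Fact 1. This also shows that $E_{A\to B}$ is an exponential of the required kind, which proves existence. At a modal type we have $\Box⟦A⟧=R_{⟦A⟧}=\mathbb N$. So (3) defines an isomorphism, since the bijection for $A$ is computable.

Once $j_A$ is known, Lemmas 2 and 9 show that $j_A^{-1}:E_A\to⟦A⟧$ is an isomorphism of precomplete assemblies in which every number is a realizer. By Fact 3 it is tracked by a computable permutation $p$. Put $\ulcorner P\urcorner=p(\#P)$. ∎

### 6.4 The interpretation

Two terms are *observationally equivalent* if they reduce to the same numerals in every closing context of type $\mathsf{Nat}$ whose hole is not under $\mathsf{box}$ or $\mathsf{fix}$.

**Theorem 4.** Fix any total interpretation of types. Every $⟦A⟧$ has natural IFPs. Moreover, iPCF⁺, and hence iPCF with its intensional operations, has an interpretation in $\mathfrak{Asm}(K_1)$ with the following properties.

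1. *Substitution.* $⟦M\theta⟧\approx⟦M⟧\circ⟦\theta⟧$.
2. *Soundness.* If $M=N$ then $⟦M⟧\sim⟦N⟧$. The arrow $⟦\Delta;\cdot\vdash\mathsf{fix}\ z\ \mathsf{in}\ M⟧$ is an IFP of $⟦M⟧\circ(id\times\eta)$.
3. *Adequacy.* Let $P$ be closed and of observable type, and let $V$ be canonical. Then $P\longrightarrow^*V$ if and only if $⟦P⟧\sim⟦V⟧$.
4. *Intensional completeness.* $⟦M⟧\approx⟦N⟧$ if and only if $M\equiv N$.
5. *Universality.* Every point of $⟦A⟧$ is intensionally equal to $⟦P⟧$ for exactly one closed iPCF⁺ term $P$.
6. *Full abstraction.* $⟦M⟧\sim⟦N⟧$ if and only if $M$ and $N$ are observationally equivalent in iPCF⁺.

*Proof.* The first assertion follows from Lemmas 10 and 2 and Theorem 2.

By Lemma 10 we identify the elements of $⟦A⟧$ with those of $D_A^c$, and the elements of $\Box⟦A⟧$ with closed terms. Then $\epsilon$ sends $P$ to $v(P)$.

Each realizer of $⟦\Delta;\Gamma⟧$ is the tuple of the numbers $\ulcorner\sigma u\urcorner$ and $\ulcorner\theta x\urcorner$, for unique assignments $\sigma$ and $\theta$ of closed terms. Let $⟦M⟧$ be the function $(\sigma,\rho)\mapsto[M]\sigma\rho$, with the tracker
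$$(\ulcorner\sigma\urcorner,\ulcorner\theta\urcorner)\longmapsto\ulcorner M\sigma\theta\urcorner .$$
This is computable, as it involves the bijections at only finitely many types. It tracks the function by Lemma 7.

If $\Gamma$ is empty, then $⟦M⟧^*$ sends $\sigma$ to $M\sigma$. So the required clauses are precisely those that define $[-]$.

(1) This is associativity of substitution, read on trackers.

(2) Soundness is Lemma 7. The IFP equation is the clause defining $[\mathsf{fix}\ z\ \mathsf{in}\ M]$.

(3) This is Lemma 8. Reducts of iPCF terms are iPCF terms, so the statement also holds for iPCF with its own reduction.

(4) The relation $⟦M⟧\approx⟦N⟧$ says that $M$ and $N$ become α-equivalent under every substitution of closed terms. Treating one variable at a time, it suffices to prove the following. If $M[P_i/y]\equiv N[P_i/y]$ for two distinct closed terms $P_0,P_1$, then $M\equiv N$.

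Suppose that $M\equiv y$ and $N\not\equiv y$. If $y$ occurs in $N$, then $N[P_0/y]$ is larger than $P_0$. If it does not, then $P_0\equiv N\equiv P_1$. Both are impossible, and the case $N\equiv y$ is symmetric. If neither term is $y$, they have the same outermost constructor, and we continue by induction.

(5) Up to $\approx$, a point is a realizer, and $\ulcorner-\urcorner$ is a bijection.

(6) If $⟦M⟧\sim⟦N⟧$, the clauses give $⟦\mathcal C[M]⟧\sim⟦\mathcal C[N]⟧$ for every permitted context $\mathcal C$. Now apply (3).

Otherwise the denotations differ at some $(\sigma,\rho)$. Applying the two values to suitable computable arguments gives distinct elements at an observable type. By Lemma 9, $\rho=v\circ\theta$ for some $\theta$, and the arguments are denoted by closed terms $\vec P$. So $M$ and $N$ have different denotations in the context
$$\mathsf{let\ box}\ \vec u\Leftarrow\mathsf{box}\,(\sigma\vec u)\ \mathsf{in}\ (\lambda\vec x.[-])\,(\theta\vec x)\,\vec P .$$
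Pass injectively to $\mathsf{Nat}$ by a conditional or by $\mathsf{num}$, and apply (3). ∎

Properties (1)–(4) hold for iPCF itself. As with PCF, full abstraction requires an extension of the language.

**Proposition 3.** The interpretation is not fully abstract with respect to iPCF contexts.

*Proof.* We use Plotkin's test for parallel-or, with a logical relation of Sieber (1992). At observable types, let $\mathcal R(x,y,w)$ hold if $x=\bot$, or $y=\bot$, or $x=y=w$. At modal types, require in the last alternative that the common value be an iPCF term. Extend $\mathcal R$ logically to function types.

At every type, $\mathcal R$ is closed under suprema of chains, and contains all triples whose first or second entry is $\bot$. The constants of iPCF preserve it. As in Lemma 8, induction on $n$ and on terms shows that $\mathcal R(v_n(P),v_n(P),v_n(P))$ for all closed iPCF terms $P$. For $\mathsf{let\ box}$, either the first or second result is $\bot$, or all three bind the same iPCF term. The same statement follows for $v$.

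There is an iPCF term $W:(\mathsf{Bool}\to\mathsf{Bool}\to\mathsf{Bool})\to\mathsf{Nat}$ whose denotation $w$ is defined at $p$ exactly when
$$p\,\bot\,\mathsf{tt}=p\,\mathsf{tt}\,\bot=\mathsf{tt}\quad\text{and}\quad p\,\mathsf{ff}\,\mathsf{ff}=\mathsf{ff}.$$
Parallel-or is computable, so $⟦W⟧\not\sim⟦\Omega⟧$.

Suppose that $\mathcal R(p_1,p_2,p_3)$, with $w(p_1)$ and $w(p_2)$ defined. The argument triples $(\bot,\mathsf{tt},\mathsf{ff})$ and $(\mathsf{tt},\bot,\mathsf{ff})$ force $p_3\,\mathsf{ff}\,\mathsf{ff}=\mathsf{tt}$. The constant triple $\mathsf{ff}$, used twice, forces $p_3\,\mathsf{ff}\,\mathsf{ff}=\mathsf{ff}$. This is impossible, so $\mathcal R(w,w,\bot)$.

For an iPCF context $\mathcal C$, let $F=[\lambda x.\mathcal C[x]]$. Then $F(w)$ is either $\bot$ or $F(\bot)$. By monotonicity $F(w)=F(\bot)$. So, by adequacy, $\mathcal C$ does not distinguish $W$ from $\Omega$. ∎

## 7 Conclusions & Future Work

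Restrictions (R1) and (R2) arise from the choice of representatives for denotations, and no model needs them. Restriction (R3) reflects a real obstruction, whose boundary is the class $\mathsf F$. That obstruction lies in the interpretation of types, and once it is removed $\mathfrak{Asm}(K_1)$ accommodates the intensional operations as well.

### 7.1 Other semantics of code

Gabbay and Nanevski (2013) interpret modal types by closed syntax, and §6.2 follows them in this. To keep their definition inductive they pair each term with an unconstrained "purported" denotation. We determine the denotations by a least fixed point instead, and this also accounts for Löb's rule.

Chen and Ko (2022) interpret two separate modalities, for S4 and GL, in a P-category of assemblies. They use guarded recursion and retain logical consistency. In iPCF a single modality has both evaluation and Löb's rule, and it is this combination that we have interpreted.

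Ikeda (2026) derives intensional fixed points and the Gödel–Löb axiom from code structures on fibrations. Yin, Murawski and Ong (2026) study full abstraction for a different metaprogramming language, Contextual MetaML. We know of no earlier adequate semantics for iPCF.

### 7.2 Open questions

Theorem 4 needs the intensional operations to be computable, since they must be tracked. Its full abstraction is for iPCF⁺, and a syntax-independent fully abstract model of sequential iPCF remains to be found. We have also not settled Kavvos's conjecture that iPCF v2.0 is complete for the class of all its models.
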